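# On the number of coexisting attractors of the nearly conservative Ikeda map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ikeda map $z\mapsto A+Bz\exp(i(|z|^2+\psi))$ is studied as $B\to1$, for arbitrary fixed $A>0$ and $\psi$. The growth of the number of its attractors, previously observed numerically, is proved. The number of attracting fixed points stays bounded. The number of attracting orbits of period two is at least $(\Lambda+o(1))(1-B)^{-1/3}$ with $\Lambda>0$, and this bound is asymptotically exact in the mean over $B$. The constant $\Lambda$ is found in closed form when $A^2/\pi$ is irrational. It is also shown that homoclinic tangencies are dense in a whole interval $B_0<B<1$. Hence infinitely many attractors coexist for generic $B$ in this interval, and strange attractors occur for a set of positive measure. Finally, the elliptic orbits of period two of the conservative map are counted.

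## 1. Introduction

An area-preserving map has no attractors, and a strongly dissipative one usually shows only a few. Between these cases their number can be very large. Feudel, Grebogi, Hunt and Yorke [1] found more than a hundred for the weakly damped rotor and estimated analytically the number of those of period one. Kuznetsov, Savin and Savin [2] showed numerically that the attractors of the Ikeda map also multiply as the dissipation decreases. They separated them into two types, the second consisting of orbits of period two and higher. Power laws for the number of attractors were later fitted to numerical data for the rotor and Hénon maps [3].

The rigorous results closest to this problem are of three kinds. Galias [4] studied a variant of the Ikeda map by interval arithmetic at particular parameter values. De Simoi [5] found elliptic islands of period two at arbitrarily high energies in a conservative model of Fermi acceleration, by reducing ellipticity to an arithmetic condition. His orbits are conservative relatives of those counted below. Finally, infinitely many sinks coexist for generic parameters in certain small intervals near a homoclinic tangency [6, 7], and Duarte [8] proved a conservative analogue for the standard map on a whole half-line of parameters. To our knowledge, it had not been proved that the number of attractors of the Ikeda map tends to infinity at a given pump amplitude.

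In this paper we prove this for every amplitude and phase, and we determine the growth law for period two, including its constant (Theorem 1). We then show that the total number of attractors is already infinite for generic $B$ in an interval that reaches the conservative limit (Theorem 2). Theorem 3 compares the count with the conservative case.

## 2. Ikeda map and its cycles

The Ikeda map [9] is

$$f(z)=A+Bz\,e^{i(|z|^2+\psi)}.\tag{1}$$

It is a diffeomorphism of the plane with Jacobian $B^2$. We fix $A>0$ and $\psi$, and take $\delta=1-B\ge0$ small. The letters $c,C$ denote positive constants depending only on $A$. A *sink* is a periodic orbit with both multipliers inside the unit circle.

By a *cycle* we mean a pair with $f(z_0)=z_1$ and $f(z_1)=z_0$, fixed points included. Write $z_j=x_j+iy_j$, $r_j=|z_j|$ and $I_j=r_j^2$. Order the points so that $r:=r_0\le r_1$, and put $S=I_0+I_1$, $D=I_1-I_0$. Since $r_1\le A+Br_0$, we have $r_1-r_0\le A$ and $\delta r\le A$.

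The equalities $|z_1-A|=Br_0$ and $|z_0-A|=Br_1$ read

$$2Ax_1=I_1-B^2I_0+A^2,\qquad 2Ax_0=I_0-B^2I_1+A^2.\tag{2}$$

The squares of these equations are equivalent to

$$y_0^2-y_1^2=\frac{(1-B^2)\,D\,[(1+B^2)S-2A^2]}{4A^2},\tag{3}$$

$$y_0^2+y_1^2=S-\frac{(1+B^2)^2D^2+[(1-B^2)S+2A^2]^2}{8A^2}.\tag{4}$$

For large $r$ write $z_0=-r_0e^{i\theta_0}$ and $z_1=r_1e^{i\theta_1}$ with $\theta_j\in(-\pi,\pi]$. Put $\alpha_j=\operatorname{Arg}(1-A/z_j)=O(1/r)$. Taking arguments in the cycle equations gives

$$I_0=J-\pi m+\theta_1-\theta_0+\alpha_1,\qquad I_1=J+\pi m+\theta_0-\theta_1+\alpha_0,\tag{5}$$

where $m\in\mathbb Z$ and $J\in\pi(m+1)-\psi+2\pi\mathbb Z$. We call $(m,J)$ the *label* of the cycle. Together, (2) and (5) are equivalent to the cycle equations.

In the polar frames $(z/|z|,\,iz/|z|)$ we have

$$Df(z_j)=B\,\mathrm{Rot}(\alpha_{1-j})\begin{pmatrix}1&0\\2I_j&1\end{pmatrix},\qquad \sin\alpha_j=\frac{Ay_j}{Br_0r_1}.\tag{6}$$

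Hence $T=B^{-2}\operatorname{tr}Df^2$ is given by

$$T=2\cos(\alpha_0+\alpha_1)-2S\sin(\alpha_0+\alpha_1)+4I_0I_1\sin\alpha_0\sin\alpha_1 .$$

Since $S/(r_0r_1)=2+O(r^{-2})$, it follows that

$$T=4uv-2+O(1/r),\qquad u=\frac{Ay_0}{B}-1,\quad v=\frac{Ay_1}{B}-1.\tag{7}$$

Call the cycle *stable* if $|T|<B^2+B^{-2}$. For $B<1$ this means that it is a sink, and for $B=1$ that it is elliptic.

**Lemma 1.** *The number of stable cycles with $(I_0,I_1)$ in a given unit square is bounded by an absolute constant. In particular, so is the number with a given label.*

*Proof.* We use Khovanskii's theorem [10]. It concerns square systems of real equations that are polynomial in the unknowns and in the sines and cosines of some of them, the latter being confined to $(-\pi/2,\pi/2)$. It bounds the number of nondegenerate solutions in terms of the degrees and the number of unknowns only.

Take as unknowns $x_j,y_j$ and the deviations of $I_0,I_1$ from the centre of the square. The cycle equations form such a system. A stable cycle is a nondegenerate solution because $1$ is not an eigenvalue of $Df^2$. ∎

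**Lemma 2.** *There is $r_*$ such that every stable cycle with $r\ge r_*$ has the following properties.*

*(a) $|uv|\le2$, $|y_1|\le C$, $x_1>0$, and*

$$r_1-r_0=A-\delta r+O(r^{-2}),\qquad c\,\delta r^2D\le y_0^2\le C(1+\delta r^2D).\tag{8}$$

*(b) If $D<1$, then $\delta>0$ and $I_0,I_1=A^2/\delta^2+O(1)$.*

*(c) If $\delta r\le A/4$, then $x_0<0$, $D\asymp m\asymp r$, and $|J-\pi^2m^2/A^2|\le C(1+\delta r^3)$.*

*Proof.* (a) Formula (7) gives $|uv|\le2$, so one of $y_0,y_1$ is bounded. By (3), $|y_1|\le|y_0|$. Thus $y_1$ is bounded, and (3) gives the bounds on $y_0^2$. By (2), $x_1>0$. Therefore $r_1-Br_0=|z_1|-|z_1-A|=A+O(r^{-2})$.

(b) By (2), $x_0=x_1+O(1)>0$, so $\theta_0\equiv\pi+O(|y_0|/r)$ modulo $2\pi$. Subtracting the equations (5) and using $0\le D<1$, we get $D\le C(1+|y_0|)/r$. Now (8) and $\delta r\le A$ give $y_0^2\le C(1+|y_0|)$. Hence $y_0=O(1)$, $D=O(1/r)$ and $r_1-r_0=O(r^{-2})$. By (8) again, $\delta r=A+O(r^{-2})$, so $r=A/\delta+O(\delta)$.

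(c) By (8), $Ar\le D\le Cr$. So $2Ax_0=-D+(1-B^2)I_1+A^2<0$, and $\theta_0=O(|y_0|/r)$. Then (5) gives $m\asymp r$, $D^2=4\pi^2m^2+O(1+|y_0|)$ and $S=2J+O(1)$. Substitute these into (4), and use $y_0^2=O(1+\delta r^3)$ and $\delta^2r^4=O(\delta r^3)$. ∎

## 3. Growth of the number of attractors with the decrease of dissipation

Let $N_p(\delta)$ be the number of sinks of least period $p$.

**Theorem 1.** *For every $A>0$ and $\psi$, the number $N_1(\delta)$ stays bounded as $\delta\to0$. There is a constant $\Lambda=\Lambda(A,\psi)\in(0,\infty)$, given by (11) below with $\tau=\infty$, such that*

$$\liminf_{\delta\to0}\delta^{1/3}N_2(\delta)=\Lambda,\qquad \lim_{h\to0}\frac1h\int_0^h\big|\delta^{1/3}N_2(\delta)-\Lambda\big|\,d\delta=0 .$$

*If $A^2/\pi$ is irrational, then*

$$\Lambda=\frac{(16+9\cdot2^{1/3})\,\Gamma(1/3)^2}{80\pi^2\,\Gamma(2/3)}\,A^{-4/3}\approx0.1835\,A^{-4/3}.\tag{9}$$

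The claim about $N_1$ follows from Lemmas 1 and 2(b), since a fixed point has $D=0$. For period two we first count the sinks with $r\le\tau\delta^{-1/3}$. We then show that the others contribute little when $\tau$ is large.

**Limit equations.** Attach to each label the numbers

$$a=3-\frac{A^4}{4}+A^2J-\pi^2m^2,\qquad b=\frac{2\pi^3\delta m^3}{A^2}.\tag{10}$$

Let $\Sigma=\{(u,v):0<uv<1\}$ and

$$P(u,v)=(P_1,P_2)=\Big(\frac{u^2+v^2}{2}-u-v,\ \frac{(u-v)(u+v+2)}{2}\Big).$$

The map $P$ is proper and has Jacobian $2(1-uv)$. Let $\omega(a,b)$ be the number of solutions of $P(u,v)=(a,b)$ in $\Sigma$. This function is at most $4$ and is locally constant off the closed set $\mathcal E=P(\partial\Sigma)$.

Since $2P_2=(u+1)^2-(v+1)^2$ and $\min(|u|,|v|)<1$ on $\Sigma$, the support of $\omega$ is bounded in each strip $|b|\le b_0$. The level sets of $P_1$ are circles centred at $(1,1)$. So $\mathcal E$ meets each line $a=\text{const}$ in finitely many points.

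**Lemma 3.** *Let $(a,b)$ lie in a fixed compact set disjoint from $\mathcal E$. If $m$ is large enough, exactly $\omega(a,b)$ stable cycles have the label $(m,J)$. They satisfy $r=\pi m/A+O(1)$.*

*Proof.* Here $J=\pi^2m^2/A^2+O(1)$ and $\delta=O(m^{-3})$, so (5) gives $r_j=\pi m/A+O(1)$. By Lemma 2, a stable cycle with this label has $x_0<0<x_1$ and bounded $y_0,y_1$.

Let $(y_0,y_1)$ range over a large fixed complex ball, and substitute

$$x_0=-\sqrt{I_0-y_0^2},\qquad x_1=\sqrt{I_1-y_1^2},$$

$$\theta_j=\arctan\frac{y_j}{x_j},\qquad \alpha_j=\arctan\frac{y_j}{x_j-A}-\theta_j .$$

The right side of (5) is then a contraction near $(J-\pi m,J+\pi m)$. It determines $I_0,I_1$ as holomorphic functions of $(y_0,y_1)$. Since $\alpha_j=O(m^{-2})$, they satisfy

$$S=2J+O(m^{-2}),\qquad D=2\pi m-\frac{2A(y_0+y_1)}{\pi m}+O(m^{-2}).$$

The right sides of (2) are $\pm2\pi m+O(1)$ and have the correct signs. So (2) is equivalent to (4) and (3), which become

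$$y_0^2+y_1^2=2J-\frac{2\pi^2m^2}{A^2}+\frac{4(y_0+y_1)}{A}-\frac{A^2}{2}+O(1/m),$$

$$y_0^2-y_1^2=\frac{4\pi^3\delta m^3}{A^4}+O(1/m).$$

After multiplication by $A^2/2$ these equations read $P(u,v)=(a,b)+O(1/m)$. By Cauchy's estimates the error is also $O(1/m)$ in the $C^1$ norm.

The real solutions of $P=(a,b)$ stay a fixed distance from $\partial\Sigma$, which contains the critical set of $P$. They therefore correspond one-to-one to the cycles. By (7), the stable cycles correspond to the solutions in $\Sigma$. ∎

**Sinks in a disc.** For fixed $m$, the values of $a/(2\pi A^2)$ fill one residue class modulo $1$, namely

$$-\frac{\pi}{2A^2}m^2+\frac m2+\text{const}.$$

Give mass $1/M$ to the point $a$ for each label with $1\le m\le M$. As $M\to\infty$ these measures converge locally weakly to a nonzero periodic measure $\nu$ on $\mathbb R$. If $A^2/\pi$ is irrational, Weyl's equidistribution theorem [11] gives $d\nu=da/(2\pi A^2)$. If $A^2/\pi$ is rational, the residue class is periodic in $m$, and $\nu$ is the average over one period.

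Put $t=\delta^{1/3}\pi m/A$, so that $b=2At^3$. It follows that the points $(a,t)$, each with mass $\delta^{1/3}$, converge to the measure $(A/\pi)\,d\nu\,dt$ as $\delta\to0$. The closed set where $(a,2At^3)\in\mathcal E$ is null for this measure.

Let $N_2^\tau$ count the sinks of period two with $r\le\tau\delta^{-1/3}$. By Lemmas 1 and 2(c), all but boundedly many of them have $(a,t)$ in a fixed compact set. Apply Lemma 3 outside a small neighbourhood of $\mathcal E$ and Lemma 1 inside it, and then shrink the neighbourhood. This gives, for every finite $\tau$,

$$\lim_{\delta\to0}\delta^{1/3}N_2^\tau(\delta)=\Lambda_\tau:=\frac A\pi\int_0^\tau\!\!\int_{\mathbb R}\omega(a,2At^3)\,d\nu(a)\,dt.\tag{11}$$

The constant $\Lambda=\Lambda_\infty$ is positive. Indeed, for every $a>0$ the circle $P_1=a$ crosses the positive $u$-axis transversally, at a point where $P_2>0$. An adjacent arc lies in $\Sigma$, so $\omega(a,\cdot)\ge1$ on an interval of positive $b$. Also $\nu((0,\infty))>0$.

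**Distant sinks.** We claim that for large $\tau$ and small $h$,

$$\frac1h\int_h^{2h}(N_2-N_2^\tau)\,d\delta\le C\big(\tau^{-1/2}h^{-1/3}+1\big).\tag{12}$$

By Lemmas 1 and 2(b), the cycles with $D<1$ contribute $O(1)$. Divide the others into shells $\rho\le r<2\rho$, where $\rho=2^k\tau(2h)^{-1/3}$ and $k\ge0$. By (5), $D\asymp1+|m|$, and so $|m|\le C\rho$. By (8),

$$|y_0|\ge Y:=c\,\rho\sqrt{h(1+|m|)}.$$

For a given $m$, only $O(h\rho^3)$ values of $J$ occur in a shell as $\delta$ runs over $[h,2h]$. Moreover, $Y$ is as large as we wish. If $h\rho\le A/16$, both facts follow from Lemma 2(c), which gives $Y^2\ge c\tau^3$. If $h\rho>A/16$, they follow from $|J|\le C\rho^2\le Ch\rho^3$ and $Y^2\ge c/h$.

Now compare two stable cycles in one shell that have the same label and the same sign of $y_0$, for two values of $\delta\in[h,2h]$. Denote differences by $\Delta$ and put $\Theta=|\Delta\theta_0|+|\Delta\theta_1|$.

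The gradient of $\alpha_j$ with respect to $(I_j,\theta_j)$ is $O(1/\rho)$, so (5) gives $|\Delta I_j|\le C\Theta$. Since $\theta_1=O(1/\rho)$, also $|\Delta x_1|\le C\Theta$. The two equations (2) then give in turn

$$|\Delta B|\le C\Theta/\rho^2,\qquad |\Delta x_0|\le C\Theta .$$

Between the two values of $\theta_0$ we have $|\sin\theta_0|\ge Y/(2\rho)$, by concavity. Hence $|\Delta x_0|\ge\frac Y2|\Delta\theta_0|-C\Theta$. As $Y$ is large, it follows that $\Theta\le2|\Delta\theta_1|$.

Finally, $\sin\theta_1=B(1+v)/(Ar_1)$, and $|v|\le2/|u|\le C/Y$ for both cycles. Thus $|\Delta\theta_1|\le C/(Y\rho)+C\Theta/\rho^3$. We conclude that

$$|\Delta B|\le \frac{C}{Y\rho^3}.$$

So each label carries a stable cycle in the shell only for a set of $\delta$ of measure $O(Y^{-1}\rho^{-3})$. By Lemma 1, the shell contributes to the left side of (12) at most

$$\frac Ch\sum_{|m|\le C\rho}\frac{h\rho^3}{\rho^4\sqrt{h(1+|m|)}}\le\frac{C}{\sqrt{h\rho}} .$$

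Summing over the shells proves (12).

From (11) and (12) we get $\Lambda_{\tau'}-\Lambda_\tau\le C\tau^{-1/2}$ for $\tau'>\tau$, so $\Lambda<\infty$. Letting $h\to0$ and then $\tau\to\infty$ gives convergence in the mean on $[h,2h]$. Dyadic summation gives it on $[0,h]$. The lower limit is at least $\Lambda$ by (11), and at most $\Lambda$ by convergence in the mean.

**The constant.** Let $A^2/\pi$ be irrational. In (11) pass to the variables $(u,v)$, and use the symmetry $u\leftrightarrow v$, which reverses the sign of $P_2$. This gives

$$\Lambda=\frac{(2A)^{-1/3}}{6\pi^2A}\iint_\Sigma(1-uv)\,|P_2|^{-2/3}\,du\,dv .$$

Put $u=s+w$ and $v=s-w$, and integrate over $w$:

$$\Lambda=\frac{1}{3\pi^2A^{4/3}}\int_{\mathbb R}\frac{3|s|^{1/3}-\frac{18}7|s|^{7/3}+\frac{18}7(s^2-1)_+^{7/6}}{|1+s|^{2/3}}\,ds .$$

The integral converges, and the expansions of its three terms at infinity contain only non-integer powers. We may therefore add their Hadamard finite parts, which are given by analytic continuation of Euler's beta function $\beta$. Let $\beta_0=\beta(\frac13,\frac13)=\Gamma(\frac13)^2/\Gamma(\frac23)$. Without their numerical coefficients, the three finite parts are

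$$\beta(\tfrac43,-\tfrac23)+\beta(\tfrac43,\tfrac13)+\beta(\tfrac13,-\tfrac23)=\tfrac12\beta_0,$$

$$\beta(\tfrac{10}3,-\tfrac83)+\beta(\tfrac{10}3,\tfrac13)+\beta(\tfrac13,-\tfrac83)=\tfrac7{20}\beta_0,$$

$$2^{8/3}\big[\beta(\tfrac{13}6,-\tfrac83)+\beta(\tfrac32,-\tfrac83)\big]=\tfrac{21}{160}2^{1/3}\beta_0 .$$

The last equality uses the duplication formula. The integral equals $(\frac35+\frac{27}{80}2^{1/3})\beta_0$, which gives (9). Theorem 1 is proved. ∎

## 4. Infinitely many attractors of the weakly dissipative map

We now turn to attractors of long period. No chaotic attractors were visible in the weakly dissipative diagrams of [2], which the authors attributed to small basins. The next theorem shows, among other things, that such attractors exist at arbitrarily weak dissipation.

**Theorem 2.** *For every $A>0$ and $\psi$ there is $B_0<1$ with the following properties.*

1. *For a dense set of $B\in(B_0,1)$, a saddle fixed point of $f$ has a quadratic homoclinic tangency that unfolds with nonzero speed in $B$.*
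2. *For a residual set of $B\in(B_0,1)$, the map has infinitely many sinks.*
3. *Every subinterval of $(B_0,1)$ contains a set of $B$ of positive measure for which the map has a strange attractor.*

A strange attractor is understood as in [12]. It is a compact invariant set whose basin has nonempty interior and which contains a dense orbit along which the derivative grows exponentially.

We code orbits by sequences, as in the anti-integrable method of Aubry and Abramovici [13]. The past and the future of a point of tangency are then chosen one symbol at a time, keeping the ratio of two scales in a fixed range. This last idea is a simple form of the recurrent compact sets of Moreira and Yoccoz [14].

**Coding.** Fix $Q=4000$. Let $R$ be large, let $K=2AR$, and let $B_0=1-R^{-3}<B<1$. All estimates in this section refer to $R\to\infty$. They are uniform in $B$, in the sequences and in the index $n$.

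The change of variable $\zeta=(A-\bar z)/B$ turns $f^{-1}$ into the map (1) with parameters $(A/B,1/B,\psi)$. The construction below applies to both maps. When necessary, we mark objects belonging to $f$ by $+$ and those belonging to the second map by $-$.

For a real sequence $L=(L_n)_{n\ge0}$ put $\xi_n=(L_n-L_{n-1})/K$. Call $L$ *admissible* if, for all $n$,

$$|L_n-R^2|\le3K,\qquad |\xi_n|\le1-\tfrac14Q^{-2}.$$

Put $s_n=\sqrt{1-\xi_n^2}$. The estimates below remain valid if $L_0$ is shifted by a bounded amount.

Suppose $(I,I')$ is within bounded distance of $(L_{n-1},L_n)$. The circles $|z|^2=I'$ and $|z-A|^2=B^2I$ meet at one point $Z(I,I')$ of the upper half-plane. The arguments of $Z$ and $Z-A$ are

$$\theta(I,I')=\arccos\frac{I'-B^2I+A^2}{2A\sqrt{I'}},\qquad \eta(I,I')=\arccos\frac{I'-B^2I-A^2}{2AB\sqrt I}.$$

Both equal $\arccos\xi_n+O(1/R)$. Their first and second derivatives in $(I,I')$ are $O(1/R)$ and $O(R^{-2})$, and their derivatives in $B$ are $O(R)$. Moreover,

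$$\partial_{I'}\eta=-\frac{1+O(1/R)}{Ks_n}.$$

Consider the system

$$I_0=L_0+\eta(I_0,I_1),\qquad I_n=L_n+\eta(I_n,I_{n+1})-\theta(I_{n-1},I_n)\quad(n\ge1).\tag{13}$$

Its right side is a contraction of the ball $\|I-L\|_\infty\le4$, with constant $O(1/R)$. So it has a unique solution there, depending smoothly on $(L,B)$. Write $G(L)=I_0$.

Suppose that all $L_n$ lie in $\mathcal L=2\pi\mathbb Z-\psi$. Then by (1), every point of the curve

$$|z|^2=G(L_0-\arg z,L_1,L_2,\dots)\tag{14}$$

has the forward orbit $Z(I_{n-1},I_n)$, $n\ge1$, where $I$ is the corresponding solution of (13).

**Lemma 4.** *We have $G=L_0+\arccos\xi_1+O(1/R)$, $\partial_BG=O(R)$ and $\partial_{L_0}^2G=O(1)$. At fixed $B$, $dG=\sum w_n\,dL_n$, where*

$$w_0=1+O(1/R),\qquad \frac{w_n}{w_{n-1}}=-\frac{1+O(1/R)}{Ks_n}.$$

*If $L,L'$ are admissible and $\sum_{j\le n}|L_j-L_j'|=O(1)$, then $w_n(L')=(1+O(1/R))\,w_n(L)$.*

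*Proof.* The first three estimates follow from (13) and its derivatives. Let $M$ be the tridiagonal matrix of derivatives of the right side with respect to $I$. Then $w$ is row $0$ of $\sum_kM^k$. Equivalently, it is the unique bounded solution of $w=e_0+wM$.

This solution is $w_n=\mu_0\mu_1\cdots\mu_n$, where

$$\mu_n=\frac{M_{n-1,n}}{1-M_{nn}-M_{n+1,n}\,\mu_{n+1}},\qquad M_{-1,0}:=1.\tag{15}$$

The equations (15) are solved by contraction on the set $\sup_{n\ge1}|\mu_n|\le1$. Their denominators are $1+O(1/R)$, and $M_{n-1,n}=\partial_{I'}\eta(I_{n-1},I_n)$ for $n\ge1$. This gives the stated ratios.

For the last claim, (13) gives

$$\sum_{j\le n}|\Delta I_j|\le O(1)+O(1/R)\sum_{j\le n+1}|\Delta I_j|.$$

Since $\Delta I_{n+1}=O(R)$, the left side is $O(1)$. The numbers $\ell_j=|\Delta\log|\mu_j||$ are bounded. By (15), with $\Delta I_{-1}=0$,

$$\ell_j\le O(1/R)\,(|\Delta I_{j-1}|+|\Delta I_j|)+O(R^{-2})\,(|\Delta I_{j+1}|+\ell_{j+1}).$$

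Summation gives $\sum_{j\le n}\ell_j=O(1/R)$. ∎

**The splitting function.** Take two admissible sequences $L^+$ and $L^-$. For $|t|\le1$ put

$$g(t)=G^+(L_0^+-t,L_1^+,\dots),\qquad z(t)=\sqrt{g(t)}\,e^{it}.$$

This is an arc of the curve (14) for $f$. In the $z$-plane, the corresponding curve for the inverse map is the regular curve $U=0$, where

$$U(z)=|z-A|^2-B^2G^-\big(L_0^--\pi+\operatorname{Arg}(z-A),L_1^-,\dots\big).$$

Let $E(t)=U(z(t))$. Since $|z(t)-A|^2=g-2A\sqrt g\cos t+A^2$, Lemma 4 gives

$$E'(t)=K\sin t+O(1),\qquad E''(t)=K\cos t+O(1).$$

So $E$ has a unique minimum, which is nondegenerate and lies at $t=O(1/R)$. Its value $\Phi(L^+,L^-,B)$ equals $E(0)+O(1/R)$. If $\Phi=0$, the two curves have a quadratic tangency.

Derivatives of $\Phi$ are obtained by differentiating $E$ at fixed $t$. By Lemma 4, the numbers $W_n^\pm=|\partial\Phi/\partial L_n^\pm|$ never vanish, and

$$\partial_B\Phi=-2R^2+O(R),\qquad W_0^\pm=1+o(1),\qquad W_n^\pm=(1+o(1))\frac{W^\pm_{n-1}}{Ks_n^\pm}.\tag{16}$$

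Lemma 4 also gives the following property.

$(*)$ If the entries with index at most $n$ are changed by $O(1)$ in total, and the others in any admissible way, then $W_n^\pm$ change by factors $1+o(1)$.

**Lemma 5.** *There are arbitrarily large $R$ with $R^2\in\mathcal L$ such that, for every $B\in(B_0,1)$, we have $\Phi=0$ for some admissible sequences with all entries in $\mathcal L$.*

*Proof.* Let $\gamma=\arccos(-\sqrt{1-Q^{-2}})$. For a large integer $m$, the function

$$X\mapsto\sqrt{X+\gamma}-\sqrt{X-2\pi m-\pi/2}$$

takes the value $A$ at some $X\asymp m^2$. Its derivative near that point is $O(m^{-2})$. Let $L_0^+=R^2$ be a nearest point of $\mathcal L$, and let $L_0^-=R^2-2\pi m$. Then

$$\sqrt{L_0^++\gamma}-\sqrt{L_0^--\pi/2}=A+O(R^{-2}),\qquad L_0^-=R^2-K+O(1).\tag{17}$$

For the future we use the target values $\bar L_n=R^2-K\sqrt{1-Q^{-2}}$ for odd $n$, and $\bar L_n=\bar L_1+0.6K$ for even $n\ge2$. For the past we use two levels, $L_0^-$ and $L_0^-+0.8K$. Put $q_n=W_n^+/W_n^-$.

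By induction on $n\ge1$ we construct admissible sequences such that:

- $\Phi=0$ and $Q/2\le q_n\le2Q$;
- $L_j^\pm\in\mathcal L$ for $j<n$;
- $|L_n^+-\bar L_n|\le K/200$, and $L_j^+=\bar L_j$ for $j>n$;
- all $L_j^-$ with $j\ge n$ equal the same one of the two levels.

For $n=1$, start with $L_j^+=\bar L_j$ and $L_j^-=L_0^-$ for all $j\ge1$. Lemma 4 and (17) give $\Phi=O(1/R)$. Here $s_1^+=1/Q$ and $s_1^-=1$. By (16), a shift of $L_1^+$ by $O(1)$ makes $\Phi=0$, and then $q_1=Q(1+o(1))$.

To pass from $n$ to $n+1$ we make four changes. By $(*)$, the numbers $W_n^\pm$ keep their values up to factors $1+o(1)$ throughout.

1. Round $L_n^+$ to a nearest point of $\mathcal L$. Then $|\Phi|\le(2\pi+o(1))QW_n^-$.
2. Move $L_n^-$ by at most $7Q$ to restore $\Phi=0$, and then round it to $\mathcal L$. Now $|\Phi|\le4W_n^-$.
3. If $q_n>Q$ at the start of the step, move all $L_j^-$ with $j>n$ to the other level. During this move $s_{n+1}^-\ge0.6-o(1)$. By (16), $\Phi$ changes by at most $(0.8/0.6+o(1))W_n^-$. In either case $|\Phi|\le6W_n^-$.
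4. Restore $\Phi=0$ by moving $L_{n+1}^+$. By (16), $W_{n+1}^+\ge QW_n^-/(3K)$. So the displacement is at most $18K/Q<K/200$.

All these changes preserve admissibility. At the end $s_{n+1}^+\in[0.79,0.81]$. Also $s_{n+1}^-=0.6+o(1)$ if the level was changed, and $s_{n+1}^-=1+o(1)$ otherwise. By (16) and $(*)$,

$$q_{n+1}=(1+o(1))\,q_n\,\frac{s_{n+1}^-}{s_{n+1}^+},$$

where $q_n$ is the value at the start of the step. Thus $q_{n+1}/q_n$ lies in $[0.7,0.8]$ if $q_n>Q$, and in $[1.2,1.3]$ if $q_n\le Q$. In both cases $Q/2\le q_{n+1}\le2Q$, which completes the induction.

Each entry is eventually fixed at a point of $\mathcal L$. By (16), changing only entries with index at least $n$ changes $\Phi$ by at most

$$CK(C/R)^n.\tag{18}$$

Hence the limiting sequences satisfy $\Phi=0$. ∎

*Proof of Theorem 2.* The equation $I_*=R^2+\eta(I_*,I_*)-\theta(I_*,I_*)$ has a unique solution within distance $4$ of $R^2$, and $I_*=R^2+O(1/R)$. It gives a fixed point $p=Z(I_*,I_*)$ with $\operatorname{Im}p=R+O(1)$. By (6), $\operatorname{tr}Df(p)=-K+O(1)$, so $p$ is a saddle. Its image $\zeta(p)$ lies in the upper half-plane and has the same modulus. It is therefore the fixed point obtained in the same way for the inverse map.

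Suppose $L_j=R^2$ for all $j\ge k$. Then (13) gives

$$\sup_{j>n}|I_j-I_*|\le O(1/R)\sup_{j\ge n}|I_j-I_*|\qquad(n\ge k).$$

So for $\mathcal L$-valued sequences that are eventually equal to $R^2$, the orbits converge uniformly to the fixed point. The arc $z(t)$ then lies in $W^s(p)$, and the curve $U=0$ lies in $W^u(p)$. Both depend smoothly on $B$.

Given $B\in(B_0,1)$, take the sequences of Lemma 5. Keep their first $n$ entries, and continue them admissibly in $\mathcal L$ so that they are eventually equal to $R^2$. By (18), the new value of $\Phi$ tends to zero as $n\to\infty$. Since $\partial_B\Phi\le-R^2$, the new function $\Phi$ has a simple zero $B_n$, and $B_n\to B$. This proves statement 1.

We now use two classical results. Suppose a smooth family of surface diffeomorphisms unfolds, with nonzero speed, a quadratic homoclinic tangency of a saddle whose Jacobian is less than one in modulus. Suppose also that the multipliers have no resonances up to a certain fixed finite order, so that the saddle can be linearized with the required smoothness. Then every neighbourhood of the tangency parameter contains:

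- parameters with sinks of arbitrarily large period [6; 7, Chapter 3];
- a set of parameters of positive measure with strange attractors [12, Theorem A].

Our multipliers are $\sigma=-K+O(1)$ and $B^2/\sigma$. A resonance requires $B^{2i}|\sigma|^{j-i}=1$ with $i,j\ge0$ not both zero. This is impossible for $i=j$, and for $i\ne j$ it forces $i\ge R^3$. So both results apply when $R$ is large, after passing to $f^2$ to make the multipliers positive.

The second result gives statement 3. By the first, for each $k$ the set of $B$ with a sink of period greater than $k$ is dense in $(B_0,1)$. It is also open. The intersection of these sets is residual, which gives statement 2. ∎

## 5. Conservative case

At $B=1$ we have $b=0$, and the stable cycles are the elliptic ones.

**Theorem 3.** *Let $B=1$. If $A^2/\pi$ is irrational, the number of elliptic orbits of period two in the disc $|z|\le\rho$ is asymptotic to $3\rho/(\pi^2A)$ as $\rho\to\infty$. If $A^2=\pi$ and $\psi=0$, the whole plane contains only finitely many such orbits.*

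*Proof.* The equation $P_2=0$ means $u=v$ or $u+v=-2$. In the first case $a=u^2-2u$, and in the second $a=4-uv$. So $\mathcal E$ meets the line $b=0$ at $a=-1,0,3,4$. Away from these points, $\omega(a,0)$ equals $1$ on $(-1,3)$, equals $2$ on $(3,4)$, and vanishes elsewhere. Its integral is $6$.

By Lemma 2(c), $a$ is bounded for elliptic cycles. In the irrational case, the argument leading to (11) therefore gives the asymptotic count

$$\frac{A\rho}{\pi}\cdot\frac{6}{2\pi A^2}=\frac{3\rho}{\pi^2A}.$$

If $A^2=\pi$ and $\psi=0$, then (10) gives $a\in3+\frac34\pi^2+2\pi^2\mathbb Z$ for every label. This set misses $[-1,4]$. By Lemmas 2(c) and 3 there are no elliptic cycles with large $r$, and Lemma 1 bounds the number of the others. ∎

For $A^2=\pi$ and $\psi=0$, Theorem 1 still gives at least $c(1-B)^{-1/3}$ sinks of period two. Their number thus grows without bound although the conservative map has only finitely many elliptic orbits of that period.

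## 6. Conclusions

For every pump amplitude and phase, the number of coexisting attractors of the Ikeda map tends to infinity as $B\to1$. Fixed points do not contribute to this growth. The sinks of period two obey the law $\Lambda(1-B)^{-1/3}$, and they lie mainly at distances of order $(1-B)^{-1/3}$ from the origin. This is far inside the disc $|z|\le A/(1-B)$ that contains all attractors.

The lower bound, and the exact count (11) in each disc of radius $\tau(1-B)^{-1/3}$, hold as $B\to1$ with no exceptional values. The matching upper bound for the whole plane is proved in the mean over $B$. Whether it holds without averaging remains open.

When all periods are counted, the number of attractors is infinite for a residual set of $B$ in an interval $(B_0,1)$. Strange attractors occur with positive measure in every subinterval. No claim is made about the measure of the residual set.

## References

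1. U. Feudel, C. Grebogi, B. R. Hunt, J. A. Yorke. Map with more than 100 coexisting low-period periodic attractors. Phys. Rev. E **54**, 71–81 (1996).
2. A. P. Kuznetsov, A. V. Savin, D. V. Savin. On some properties of nearly conservative dynamics of Ikeda map and its relation with the conservative case. arXiv:nlin/0612006 (2006).
3. C. S. Rodrigues, A. P. S. de Moura, C. Grebogi. Emerging attractors and the transition from dissipative to conservative dynamics. arXiv:0808.3954 (2008).
4. Z. Galias. Rigorous investigation of the Ikeda map by means of interval arithmetic. Nonlinearity **15**, 1759–1779 (2002).
5. J. De Simoi. Stability and instability results in a model of Fermi acceleration. arXiv:0803.1192 (2008).
6. S. E. Newhouse. Diffeomorphisms with infinitely many sinks. Topology **13**, 9–18 (1974).
7. J. Palis, F. Takens. *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations.* (Cambridge University Press, 1993).
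8. P. Duarte. Plenty of elliptic islands for the standard family of area preserving maps. Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 359–409 (1994).
9. K. Ikeda, H. Daido, O. Akimoto. Optical turbulence: chaotic behavior of transmitted light from a ring cavity. Phys. Rev. Lett. **45**, 709–712 (1980).
10. A. G. Khovanskii. *Fewnomials.* (American Mathematical Society, 1991).
11. H. Weyl. Über die Gleichverteilung von Zahlen mod. Eins. Math. Ann. **77**, 313–352 (1916).
12. L. Mora, M. Viana. Abundance of strange attractors. Acta Math. **171**, 1–71 (1993).
13. S. Aubry, G. Abramovici. Chaotic trajectories in the standard map. The concept of anti-integrability. Physica D **43**, 199–219 (1990).
14. C. G. Moreira, J.-C. Yoccoz. Stable intersections of regular Cantor sets with large Hausdorff dimensions. Ann. of Math. **154**, 45–96 (2001).
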